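# Exact pulse gates for the quantum dot hybrid qubit at the speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard dc gates for the quantum dot hybrid qubit use its two anticrossings one at a time, and they lose accuracy when the anticrossings overlap. We show that a suitably timed square pulse uses both at once while leaving one logical state exactly dark. This gives closed-form sequences for all single-qubit gates, with no leakage or coherent error at any tunnel coupling, and an exact controlled-Z gate. Four identical tunneling pulses suffice for typical device parameters. We also prove a speed limit that holds for every detuning waveform. For weak, equal tunnel couplings $t_1=t_2$, the shortest possible NOT gate takes $\pi^2\hbar/(2\sqrt2\,t_1)$ to leading order, and our sequences attain this time.

---

The appeal of the quantum dot hybrid qubit [1] is its speed under purely electrical control. Koh *et al.* [2] showed that five dc detuning pulses can produce any single-qubit rotation, and pulsed control was later demonstrated in silicon [3]. Their closed-form solution treats each anticrossing as an isolated two-level system. Raising the tunnel coupling shortens the gates but invalidates this approximation, so the fidelity eventually saturates.

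Later theory has mainly used resonant driving [4–6], numerical optimal control [7], and numerically tuned two-qubit pulses [8], with predicted fidelities above 99.9%. Analytical sequences that suppress or eliminate leakage are known for a different three-level model, that of the charge quadrupole qubit [9]. Exact gates are also known when the two logical states are degenerate in a rotating frame [10,11], which requires a separate drive for each transition. For the level structure of the hybrid qubit, Poggi *et al.* [12] found that optimal control speeds up the transfer of a single state by about 9% over sequential pulses. To our knowledge, neither exact closed-form gates nor a sharp limit on the gate time has been obtained for this system. Here we obtain both.

We use the model of Ref. [2] and set $\hbar=1$. The logical states $|0\rangle$ and $|1\rangle$ have two electrons in the left dot and are split by $\omega\equiv E_{01}>0$. Both tunnel to a state $|E\rangle$ that has two electrons in the right dot. In the basis $\{|0\rangle,|1\rangle,|E\rangle\}$,

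$$
H=\begin{pmatrix}0&0&t_1\\0&\omega&-t_2\\t_1&-t_2&-\varepsilon\end{pmatrix},\tag{1}
$$

where $t_1,t_2>0$ are fixed and the detuning $\varepsilon$ is the control. Ref. [2] takes $t_2=\sqrt{3/2}\,t_1$, while Ref. [6] takes $t_2=t_1$.

The qubit idles at large negative $\varepsilon$, where a wait shorter than $2\pi/\omega$ gives any $z$ rotation. A brief spike of $\varepsilon$ toward this region, with area $\phi$ modulo $2\pi$, gives the phase gate $P(\phi)=\mathrm{diag}(1,1,e^{i\phi})$. Our formulas refer to the limit of sudden edges, tall spikes, and a distant idle point, and they make no expansion in $t_{1,2}/\omega$. Finite pulses are discussed below.

*Exact Rotations of One Hybrid Qubit.*—At every detuning, $H$ has eigenvalues $\lambda_-<0<\lambda<\omega<\lambda_+$. Consider a square pulse of duration

$$
\tau=2\pi/\Omega,\qquad \Omega=\lambda_+-\lambda_- .\tag{2}
$$

The two outer eigenstates acquire the same phase. Up to a global phase, the pulse therefore performs

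$$
R=1+(e^{-i\chi}-1)|v\rangle\langle v|,\qquad \chi=(\lambda-\lambda_-)\tau,\tag{3}
$$

where $|v\rangle=\sin\alpha\,|b\rangle+\cos\alpha\,|E\rangle$ is the middle eigenstate and $|b\rangle$ is a logical state. The logical state $|d\rangle$ orthogonal to $|b\rangle$ is unchanged by both $R$ and $P$. Any sequence of these gates is thus an exact two-level problem in the space $\{|b\rangle,|E\rangle\}$.

Timing a pulse to complete an unwanted oscillation is a familiar device [13], and Eq. (3) is a generalized Householder reflection [10]. What matters here is that this reflection arises from one dc pulse, with no degeneracy of the logical states.

Define $x=(t_1+t_2)/\omega$ and $a=(t_2-t_1)/(t_1+t_2)$. At the detuning

$$
\varepsilon_*=\frac{t_1^2-t_2^2}{\omega}-\frac{\omega t_1}{t_1+t_2},\tag{4}
$$

the bright state is $|b\rangle=(|0\rangle+|1\rangle)/\sqrt2$, and

$$
\tan\alpha=\sqrt2\,x,\qquad
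\Omega=\omega\sqrt{1+2x^2+a^2x^4},\qquad
\chi=\pi-\frac{\pi a(1+x^2)\,\omega}{\Omega}.\tag{5}
$$

Each pulse is described by a mixing angle $\vartheta\in(0,\pi/2]$ and two phases:

$$
\sin\vartheta=\sin2\alpha\,\sin\frac\chi2,\qquad
\nu=\arg\Big(\cos\frac\chi2+i\cos2\alpha\,\sin\frac\chi2\Big),\qquad
\kappa=\nu-\frac\chi2 .\tag{6}
$$

(If $\vartheta=\pi/2$, any $\nu$ may be used.) Let $W=[P(\nu)RP(\nu)]^k$ be a train of $k=\lceil\pi/(4\vartheta)\rceil$ pulses, so that $\Theta\equiv k\vartheta$ lies in $[\pi/4,\pi/2]$. We show in the Supplemental Information that

$$
U=W\,P(\phi_1)\,W\,P(\phi_2)\,W\,P(\phi_1)\,W\tag{7}
$$

is exactly a logical $x$ rotation by the angle $\beta$ when

$$
\begin{aligned}
\delta&=-\beta-4k\kappa \pmod{2\pi},\qquad -\pi<\delta\le\pi,\\
\phi_1&=\delta/2-\arcsin[\cot^2\Theta\,\sin(\delta/2)],\\
\phi_2&=\pi+\delta-\phi_1 .
\end{aligned}\tag{8}
$$

These equations have a solution for every $\beta$, $t_1$, $t_2$, and $\omega$. Idling before and after the sequence supplies the other two Euler angles, so every single-qubit gate is obtained. Adjacent phase gates merge into one spike, and the $4k$ tunneling pulses are identical and independent of the target gate.

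The sequence lasts $T=4k\tau$. Four pulses suffice ($k=1$) for $0.15\le t_1/\omega\le0.85$ when $t_2=t_1$, and for $0.14\le t_1/\omega\le0.7$ when $t_2=\sqrt{3/2}\,t_1$. These ranges include strongly overlapping anticrossings. For the parameters of Ref. [6], $\omega/2\pi=12$ GHz and $t_1=t_2=0.7\omega$, any $x$ rotation takes four pulses of 38 ps each.

Exactness survives for finite pulses. If $\pi/4<\Theta<\pi/2$, then for sufficiently tall spikes, fast edges, and a distant idle point, a small adjustment of four parameters again gives any nontrivial $x$ rotation exactly. The proof, given in the Supplemental Information, lengthens the central phase gate by about $2\pi/\omega$.

*Speed limit.*—We now ask how fast any waveform can be. By a NOT gate we mean any evolution that exchanges $|0\rangle$ and $|1\rangle$, with arbitrary phases. We allow an arbitrary $\varepsilon(t)$, with no limit on amplitude or bandwidth. We also allow both tunnel couplings to be multiplied by a common factor $h(t)$ with $|h|\le1$. This class contains dc, ac, and numerically optimized detuning pulses.

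The strongest earlier bound we know of follows from the isoholonomic inequality for gates [14]. For Eq. (1) it gives $T\ge\pi/\sqrt{t_1^2+t_2^2}$. It does not account for the fact that a single control must address two transitions at different frequencies. Including this constraint, we prove that

$$
T\ \ge\ \frac{\pi^2}{2\sqrt2\,t_{\max}}-O(1/\omega),\qquad t_{\max}=\max(t_1,t_2),\tag{9}
$$

in the weak-tunneling regime $t_{\max}\ll\omega$ for which the gates of Ref. [2] were designed. The constant in the error term is independent of the waveform and of the device parameters.

In the same regime, Eqs. (5) and (6) give $\vartheta=2\sqrt2\,x\cos(\pi a/2)[1+O(x^2)]$ and $\tau=(2\pi/\omega)[1+O(x^2)]$ at fixed $a$. Our sequence then takes

$$
T=\frac{\pi^2}{\sqrt2\,(t_1+t_2)\cos(\pi a/2)}+O(1/\omega).\tag{10}
$$

For $t_1=t_2$, Eqs. (9) and (10) coincide, which determines the optimal NOT time to leading order. Since Eq. (10) applies to every rotation, this is also the shortest time within which all single-qubit gates can be performed. For $t_2=\sqrt{3/2}\,t_1$, our sequence is within 12% of the bound. Table I compares the results.

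| | $t_2=t_1$ | $t_2=\sqrt{3/2}\,t_1$ |
|---|---|---|
| Sequence of Ref. [2], $\pi/t_2+\pi/(2t_1)$ | 4.71 | 4.14 |
| Present sequence, Eq. (10) | 3.49 | 3.18 |
| Present lower bound, Eq. (9) | 3.49 | 2.85 |
| Isoholonomic lower bound [14] | 2.22 | 1.99 |

TABLE I. NOT gate times at weak tunneling, in units of $\hbar/t_1$.

The speedup has a simple origin. For $t_1=t_2$, the pulses and spikes give $|E\rangle$ a sawtooth phase. Two of its sidebands, each of amplitude $2/\pi$, drive the two transitions simultaneously. The same number sets the maximum efficiency of a two-beam phase grating [15].

*Decoherence.*—The master equation of Ref. [2] damps $\rho_{0E}$ and $\rho_{1E}$ at the rate $\Gamma$, and $\rho_{01}$ at the much smaller rate $\gamma$. Because our gates have no coherent error, the fidelity $F$ for any pure input obeys

$$
1-F\le(\Gamma/2+\gamma/4)\,T\tag{11}
$$

at every tunnel coupling. Take the values of Ref. [2], namely $\omega=0.2$ meV, $\Gamma=0.2\ \mathrm{ns}^{-1}$, $\gamma=1\ \mu\mathrm{s}^{-1}$, and $t_2=\sqrt{3/2}\,t_1$, and choose $t_1=\omega/2$. Then $T=44$ ps, and every $x$ rotation has a worst-case fidelity above 99.5%.

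There is also a gain at weak tunneling, where the earlier sequence is accurate. For the same coupling ratio, the state-averaged NOT infidelity falls from $1.16\,\Gamma/t_1$ to $0.79\,\Gamma/t_1$, to first order in $\Gamma$.

These estimates assume ideal pulses and a three-level model that holds over the whole detuning range. Our sequences do not cancel quasistatic charge noise, and we do not claim that they outperform sweet-spot ac gates [6] under $1/f$ noise.

*Two-qubit gates.*—Capacitive coupling adds a term $g|EE\rangle\langle EE|$ to the Hamiltonian of two qubits. As in Ref. [2], we transfer one logical state of the control qubit to $|E\rangle$, which shifts the target detuning from $\varepsilon$ to $\varepsilon-g$. Three trains $W$ perform this transfer exactly.

We then pulse the target to a detuning at which

$$
\Omega(\varepsilon)=\Omega(\varepsilon-g).\tag{12}
$$

Such a detuning always exists. A single pulse duration then satisfies Eq. (2) for both states of the control, so both branches are exact two-level problems. Following an idea of Levine *et al.* [16], we choose the phase between two pulses so that one branch returns to the logical space. This pair of pulses then replaces $R$ in Eq. (7) to steer the other branch.

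The result is exactly a controlled-Z gate, up to single-qubit rotations, whenever $g$ is not an integer multiple of the target splitting $\omega$. No blockade condition $g\gg t_{1,2}$ is needed. We do not claim that this gate is time optimal.

*Summary and Conclusions.*—A square pulse lasting one period of the largest level splitting reduces the hybrid qubit exactly to a two-level system and a dark state. We have used this reduction to construct closed-form one- and two-qubit gates that remain exact when the anticrossings overlap. For weak, equal tunnel couplings, the NOT gate is 26% shorter than the sequential gate, and no detuning waveform can improve on it at leading order. The precise optimum for unequal or strong couplings remains open.

---

## Supplemental Information

*Derivation of Eqs. (3)–(8).*—An eigenvector of Eq. (1) with eigenvalue $\lambda$ is proportional to $(t_1/\lambda,\ t_2/(\omega-\lambda),\ 1)$, where

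$$
\varepsilon=\frac{t_1^2}{\lambda}-\frac{t_2^2}{\omega-\lambda}-\lambda .\tag{S1}
$$

The right side decreases from $+\infty$ to $-\infty$ on each of the intervals $(-\infty,0)$, $(0,\omega)$, and $(\omega,\infty)$. This proves the stated ordering of the eigenvalues, and it implies $0<\chi<2\pi$. Equation (3) is the spectral decomposition of $e^{i\lambda_-\tau}e^{-iH\tau}$. For the middle eigenvalue,

$$
\tan^2\alpha=\frac{t_1^2}{\lambda^2}+\frac{t_2^2}{(\omega-\lambda)^2},\qquad
\tan\frac\eta2=\frac{t_2\lambda}{t_1(\omega-\lambda)},\tag{S2}
$$

where $|b\rangle=\cos(\eta/2)|0\rangle+\sin(\eta/2)|1\rangle$. Since $0<\alpha<\pi/2$, we have $\vartheta>0$ at every detuning.

Setting $\eta=\pi/2$ gives $\lambda=\omega(1-a)/2$, Eq. (4), and $\tan\alpha=\sqrt2x$. From $\mathrm{Tr}\,H=\omega-\varepsilon_*$ and $\det H=-\omega t_1^2$, we obtain

$$
\lambda_++\lambda_-=\omega(1+ax^2),\qquad \lambda_+\lambda_-=-\omega^2x^2(1-a)/2 .
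$$

These relations give $\Omega$. Together with $\chi=\pi+\tau[\lambda-(\lambda_++\lambda_-)/2]$, they yield Eq. (5).

At any detuning, in the basis $\{|b\rangle,|E\rangle\}$,

$$
R=e^{-i\chi/2}\begin{pmatrix}e^{i\nu}\cos\vartheta&-i\sin\vartheta\\-i\sin\vartheta&e^{-i\nu}\cos\vartheta\end{pmatrix}.
$$

Hence $P(\nu)RP(\nu)=e^{i\kappa}X(\vartheta)$, where $X(\vartheta)=e^{-i\vartheta\sigma_x}$ acts in this two-level space, and $W=e^{ik\kappa}X(\Theta)$. The symmetric matrix $Y=X(\Theta)P(\phi_1)X(\Theta)$ has elements

$$
Y_{bb}=\cos^2\Theta-e^{i\phi_1}\sin^2\Theta,\qquad
Y_{Eb}=-ie^{i\phi_1/2}\sin2\Theta\,\cos(\phi_1/2).\tag{S3}
$$

The choice of $\phi_1$ in Eq. (8) is possible because $\cot^2\Theta\le1$. It gives

$$
\mathrm{Im}(e^{-i\delta/2}Y_{bb})=-\cos^2\Theta\,\sin(\delta/2)-\sin^2\Theta\,\sin(\phi_1-\delta/2)=0,
$$

so $Y_{bb}^2=e^{i\delta}|Y_{bb}|^2$. The choice of $\phi_2$ gives $e^{i\phi_2}Y_{Eb}^2=e^{i\delta}|Y_{Eb}|^2$. Therefore

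$$
U_{bb}=e^{4ik\kappa}\big(Y_{bb}^2+e^{i\phi_2}Y_{Eb}^2\big)=e^{i(4k\kappa+\delta)}=e^{-i\beta}.
$$

Since $|U_{bb}|=1$ and $U|d\rangle=|d\rangle$, there is no leakage. The logical gate is $e^{-i\beta}|b\rangle\langle b|+|d\rangle\langle d|$, a rotation by $\beta$ about the Bloch vector of $|b\rangle$.

To check the four-pulse ranges, note that $\sin2\alpha=2\sqrt2x/(1+2x^2)$ has a single maximum. For $a=0$, it equals $\sin\vartheta$ and is at least $1/\sqrt2$ when $\sqrt2-1\le\sqrt2x\le\sqrt2+1$. For $t_2=\sqrt{3/2}\,t_1$, it exceeds 0.737 at both ends of the stated range. The factor $\sin(\chi/2)$ decreases with $x$ and exceeds 0.97 at the upper end, so again $\sin\vartheta>1/\sqrt2$.

*Derivation of Eq. (9).*—We use the following isoholonomic inequality [17]. Suppose a curve of unit vectors obeys $\langle\psi|\dot\psi\rangle=0$ and returns to $e^{i\theta}$ times its initial value, with $|\theta|\le\pi$. Then

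$$
\int\|\dot\psi\|\,dt\ \ge\ \Lambda(|\theta|),\qquad \Lambda(\theta)=\sqrt{\theta(2\pi-\theta)}.\tag{S4}
$$

Let $c=2\sqrt2\,t_{\max}/\pi$. We may assume $T\le\pi/c$, since otherwise there is nothing to prove.

(i) *Averaging.* In the interaction picture of the diagonal part of $H$,

$$
H_I=f(t)\,|E\rangle\big(t_1\langle0|-t_2e^{-i\omega t}\langle1|\big)+\text{h.c.},\qquad |f|\le1 .
$$

All dependence on the controls is contained in $f$. The logical block of the final propagator is an off-diagonal unitary. Its eigenvectors therefore have the form $|\pm\rangle=(|0\rangle\pm e^{i\zeta}|1\rangle)/\sqrt2$, and its eigenvalues are opposite. We write

$$
\langle E|H_I|\pm\rangle=fw_\pm,\qquad w_\pm=(t_1\pm t_2e^{2iy})/\sqrt2,\qquad 2y=\zeta+\pi-\omega t .
$$

Divide the evolution into $K=\lceil T/\tau_0\rceil$ periods of length $\tau_0=2\pi/\omega$, setting $f=0$ after time $T$. In each period replace $H_I$ by its average, and call the resulting propagator $\bar U(t)$. The exact and averaged propagators for one period agree through first order in the Dyson series. Each has a remainder of norm at most $(t_1^2+t_2^2)\tau_0^2/2$. The final propagators thus differ in norm by at most

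$$
K(t_1^2+t_2^2)\tau_0^2\equiv\sin\xi,\qquad \xi=O(t_{\max}/\omega).
$$

We take $t_{\max}/\omega$ small enough that $\xi\le1/4$.

(ii) *Lower bound on two path lengths.* The curves $|\psi_\pm(t)\rangle=\bar U^\dagger(t)|\pm\rangle$ obey $\langle\psi_\pm|\dot\psi_\pm\rangle=0$, because the averaged Hamiltonian has no matrix elements within the logical space. Their speeds are $c_\pm=|\overline{fw_\pm}|$, where the bar denotes the average over the current period. Let $\ell_\pm$ be their lengths.

Each curve can be closed by a parallel-transported geodesic of length at most $\xi$. The resulting phase is $\theta_\pm=\arg\langle\pm|\psi_\pm(K\tau_0)\rangle\in[-\pi,\pi]$, which lies within $\xi$ of its value for the exact evolution. The exact values differ by $\pi$, so $|\theta_+|+|\theta_-|\ge\pi-2\xi$. Shifting $\zeta$ by $\pi$ if necessary, we take $|\theta_-|\le|\theta_+|$. Define

$$
u=\min(|\theta_-|/\pi,\ 1/2),\qquad q=\sqrt{u(2-u)}\le1 .
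$$

Then $|\theta_-|\ge\pi u$ and $|\theta_+|\ge\pi(1-u)-2\xi>1$. The function $\Lambda$ increases on $[0,\pi]$ and has slope below one on $[1,\pi]$. Equation (S4) therefore gives

$$
\ell_+\ge\pi\sqrt{1-u^2}-3\xi,\qquad \ell_-\ge\pi q-\xi .
$$

For $u\le1/2$,

$$
1-\sqrt{1-u^2}\ \le\ \frac{u^2}{1+\sqrt3/2}\ \le\ \frac{9u^2}{16}\ \le\ \frac{q^4}{4}.
$$

Combining these inequalities, we find

$$
\ell_++q^3\ell_-\ \ge\ \pi\big(1+\tfrac34q^4\big)-4\xi .\tag{S5}
$$

(iii) *Upper bound on the same lengths.* Let $\mu\ge0$. In each period there is a complex $z$ with $|z|=\mu$ such that

$$
c_++\mu c_-=\big|\overline{f(w_++zw_-)}\big|\le\overline{|w_++zw_-|}.
$$

Explicitly,

$$
|w_++zw_-|=\frac{t_1+t_2}{\sqrt2}\,\big|(\cos y-iz\sin y)+a\,(i\sin y-z\cos y)\big| ,
$$

and $y$ covers an interval of length $\pi$. Pair $y$ with $-y$ and use $|A+B|+|A-B|\le2\sqrt{|A|^2+|B|^2}$. The mean modulus of each expression in parentheses is then at most $(2/\pi)I(\mu)$, where

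$$
I(\mu)=\int_0^{\pi/2}\sqrt{\cos^2y+\mu^2\sin^2y}\ dy .
$$

Since $(t_1+t_2)(1+|a|)=2t_{\max}$, we obtain $c_++\mu c_-\le c\,I(\mu)$.

For $r\ge0$ we have $\sqrt{1+r^2}\le1+r^{4/3}/2$. Indeed, with $m=\sqrt{1+r^2}$, this reads $8(m-1)^3\le(m^2-1)^2$, which reduces to $(m-1)^2(m-3)^2\ge0$. Taking $r=\mu\tan y$ and using $\sin^{4/3}y\le\sin y$ gives

$$
I(\mu)\le1+\frac{\mu^{4/3}}2\int_0^{\pi/2}\frac{\sin y}{\cos^{1/3}y}\,dy=1+\tfrac34\mu^{4/3}.
$$

Setting $\mu=q^3$ and summing over the periods yields

$$
\ell_++q^3\ell_-\ \le\ cK\tau_0\big(1+\tfrac34q^4\big).\tag{S6}
$$

Equations (S5) and (S6) imply $cK\tau_0\ge\pi-4\xi$. Hence $T\ge\pi/c-\tau_0-4\xi/c$. Both corrections are $O(1/\omega)$, which proves Eq. (9).

*Pulses of finite height and rise time.*—Assume $\pi/4<\Theta<\pi/2$ and $\beta\ne0$ modulo $2\pi$. Implement the central phase gate as a far-detuned plateau of duration $2s$. For $s=\pi/\omega$, the ideal gate is unchanged. We vary the four parameters $(\varepsilon,\phi_1,\phi_2,s)$ at fixed $k$, with $\tau$ and $\nu$ following $\varepsilon$ through Eqs. (2) and (6).

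The Hamiltonian is real and the waveform is symmetric in time. Hence $U=M^TM$, where $M$ is the $3\times3$ propagator of the first half. Leakage vanishes precisely when $|U_{EE}|=|\sum_jM_{jE}^2|=1$, that is, when the vector $M|E\rangle$ is real up to a phase. Consider the map to four real coordinates

$$
\mathcal F=\Big(\arg\frac{M_{0E}}{M_{EE}},\ \ \arg\frac{M_{1E}}{M_{0E}},\ \ \frac{U_{00}}{U_{01}}\Big),
$$

with both arguments taken modulo $\pi$. A symmetric $2\times2$ unitary is fixed up to a phase by $U_{00}/U_{01}$. Thus $\mathcal F=(0,0,i\cot(\beta/2))$ implies that $U$ is the desired gate.

For ideal pulses, $\mathcal F$ is smooth near the solution (8). This follows from Eq. (S3) and $|\phi_1|\le\pi/2$, which show that no component of $M|E\rangle$ vanishes. The first coordinate is linear in $\phi_2$ and the second is linear in $s$, both with nonzero slope. Where both vanish, $U$ is a rotation about $|b\rangle$, with

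$$
U_{00}/U_{01}=[\cos\eta+i\cot(\beta/2)]/\sin\eta .
$$

Here $\eta$ depends only on $\varepsilon$, and $d\eta/d\varepsilon\ne0$ by Eqs. (S1) and (S2). Differentiating Eq. (8) with $\cot^2\Theta<1$ gives $0<d\phi_1/d\delta<\infty$, so $\partial\beta/\partial\phi_1\neq0$. The Jacobian of $\mathcal F$ is therefore nonsingular.

Now use finite spikes with the same areas, symmetric edges, and a finite idle detuning whose real eigenvectors define the basis. The relation $U=M^TM$ still holds. As the detunings grow and the edges shorten, $M$ converges to its ideal value uniformly on a small closed ball of parameters. By Brouwer's fixed-point theorem, a continuous map sufficiently close to a local diffeomorphism attains the value that the diffeomorphism takes at the center of the ball. An exact solution therefore exists for sufficiently good finite pulses.

*Dephasing estimates.*—Let $Z_j=1-2|j\rangle\langle j|$. The dephasing term of Ref. [2] can be written as $\sum_jr_j(Z_j\rho Z_j-\rho)$, with $r_0=r_1=\gamma/4$ and $r_E=\Gamma/2-\gamma/4\ge0$. Let $|\psi(t)\rangle$ be the noiseless state and $F=\langle\psi|\rho|\psi\rangle$. Then $\dot F\ge-F\sum_jr_j$, which gives Eq. (11).

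To first order in $\Gamma$, with $\gamma=0$, we have $1-F=2\Gamma\int n(1-n)\,dt$, where $n=|\langle E|\psi\rangle|^2$. Averaging over logical inputs gives $\Gamma\int(p-2p^2/3)\,dt$, where $p$ is the sum of $n$ over the two basis inputs.

At weak tunneling, $\Theta\to\pi/4$ and $\phi_1\to0$, so our sequence has $p=\sin^2(\pi t/T)$ and infidelity $\Gamma T/4$. In the sequence of Ref. [2], the integrand averages to $1/4$ during the two pulses at the $|1\rangle$–$|E\rangle$ anticrossing. It equals $1/3$ during the pulse at the $|0\rangle$–$|E\rangle$ anticrossing. The total is $\Gamma[\pi/(4t_2)+\pi/(6t_1)]$. These expressions give the values quoted in the main text.

*Construction of the controlled-Z gate.*—While the target idles in its logical space, apply $L=WP(\phi')WP(\phi)W$ to the control, with $\cos(\phi/2)=1/(2\sin\Theta)$. Equation (S3), with $\phi$ in place of $\phi_1$, gives $|Y_{Eb}|=\cos\Theta$ and $|Y_{bb}|=\sin\Theta$. The two terms in

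$$
L_{bb}\propto Y_{bb}\cos\Theta-ie^{i\phi'}Y_{Eb}\sin\Theta
$$

then have equal modulus, and we choose $\phi'$ to cancel them. Thus $L$ exchanges $|b\rangle$ and $|E\rangle$ up to phases and fixes $|d\rangle$.

The control now idles. The target sees the detuning $\varepsilon-jg$, where $j=0,1$ is the occupation of the control's state $|E\rangle$. The gap $\Omega(\varepsilon)$ is continuous and diverges as $|\varepsilon|\to\infty$, so it has a minimum at some $\varepsilon_m$. The difference $\Omega(\varepsilon)-\Omega(\varepsilon-g)$ is nonpositive at $\varepsilon_m$ and nonnegative at $\varepsilon_m+g$, so Eq. (12) has a solution. We label the pulse parameters of the two branches by $j$.

Define the target block $G=R\,P(2\nu_0+\pi)\,R$. Its central phase gate lasts $l$ periods $2\pi/\omega$, with $l=0$ or $1$. In branch 0, the identity $X(\vartheta_0)P(\pi)X(\vartheta_0)=P(\pi)$ shows that $G$ has no leakage and multiplies $|b_0\rangle$ by $e^{2i\kappa_0}$. In branch 1, $G$ fixes $|d_1\rangle$ and mixes $|b_1\rangle$ with $|E\rangle$. By Eq. (S3), the mixing angle $\vartheta'$ obeys

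$$
\sin\vartheta'=\big|\sin2\vartheta_1\,\sin(\nu_0-\nu_1-\pi lg/\omega)\big| .
$$

If $g/\omega$ is not an integer, the second factor is nonzero for at least one choice of $l$. The first factor vanishes only if $\vartheta_1=\pi/2$, in which case we interchange the roles of the branches.

The two branches cannot both have $\vartheta=\pi/2$. That would require $\tan^2\alpha=1$ and $\chi=\pi$ at two distinct values of $\lambda$. By Eq. (S2), $\tan^2\alpha$ is convex in $\lambda$, so it would be at most one between them. The condition $\chi=\pi$ is equivalent to $\omega-\varepsilon-3\lambda=0$. By Eq. (S1), this expression would have derivative $\tan^2\alpha-2<0$ throughout the interval, so it cannot vanish at both ends.

We may therefore take $\vartheta'>0$. Every $2\times2$ unitary with this mixing angle can be brought to the form $e^{i\kappa'}X(\vartheta')$ by phase gates on its two sides. Equations (7) and (8) thus apply with $G$ as the elementary pulse and $k'=\lceil\pi/(4\vartheta')\rceil$. They produce in branch 1 a rotation $V_1$ by any chosen angle $\beta_1$ about $|b_1\rangle$.

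Branch 0 lies in the logical space between blocks, so the added phase gates do not affect it. It undergoes a fixed rotation $V_0$ by $\beta_0=-8k'\kappa_0$ about $|b_0\rangle$. We choose $\beta_1$ so that

$$
\tfrac12\mathrm{Tr}\,V_0^\dagger V_1=\cos\frac{\beta_0}2\cos\frac{\beta_1}2+\cos(\eta_0-\eta_1)\sin\frac{\beta_0}2\sin\frac{\beta_1}2=0,
$$

which is always possible.

Finally, we wait until the control has idled for a whole number of its own precession periods and apply $L$ again. Up to single-qubit rotations, the complete operation is $|d\rangle\langle d|\otimes V_0+|b\rangle\langle b|\otimes V_1$. Since $V_0^\dagger V_1$ is traceless, its eigenvalues are opposite, and the operation is locally equivalent to controlled-Z.
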